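\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{charter}
\usepackage{a4}
\usepackage{microtype}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Comment}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Short Existence Proof for Sequential Equilibria in Infinite Extensive Form Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greinecker, Meier, and Podczeck (2026) extend sequential equilibrium to games with a continuum of actions and noisy signals, and state that an equilibrium always exists. We give a short existence proof, built on one semicontinuity lemma and on geometric lower bounds for the players' strategic measures. The theorem needs a correction: as stated, it fails in an infinite-horizon game with two players and two actions. The original proof relies on a form of continuity at infinity that does not follow from its assumptions. Our proof covers every game in their class that has this property, including all finite-horizon and all discounted games. It does not require action correspondences to be lower hemicontinuous.
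\end{abstract}

\section{Introduction}

A sequential equilibrium asks players to behave optimally even after events that were not supposed to happen. \citet{KrepsWilson1982} give meaning to this demand by letting every action be played with some small probability, which cannot be done with a continuum of actions. \citet{MyersonReny2020} work with conditional $\epsilon$-optimality instead, and their limit outcomes are in general only finitely additive. \citet*{GMP2026}, henceforth GMP, show how to retain ordinary strategies in the limit when signals have densities that move continuously with past actions. Their Theorem 1 states that every game in their class has a sequential equilibrium. Its proof draws on eleven lemmas, which use a compactness theorem of \citet{Nowak1988}, repeated applications of the Scorza-Dragoni theorem, Stone--Weierstrass approximation, Castaing representations, and infinite Minkowski sums.

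This paper gives a proof with four short lemmas and none of these tools. First, however, the statement has to be corrected. GMP require payoffs to be continuous in actions but only measurable in signals. With an infinite horizon, a discontinuous dependence on actions can then be passed through the signals.

\begin{example}\label{wald}
Ann moves in periods $1,3,5,\ldots$ and Bob in periods $2,4,6,\ldots$ In period $t$, the mover chooses $a_t\in\{0,1\}$. Neither learns anything about the other: from period $3$ on, the signal $s_t$ merely repeats the mover's previous action $a_{t-2}$. Ann's number is the first odd $t\geq 3$ with $s_t=1$, and Bob's number is the first even $t\geq4$ with $s_t=1$. A player for whom there is no such period has the number $0$. Ann wins if her number is larger than Bob's, and Bob wins otherwise. The winner receives $1$ and the loser $0$.

This is the game of naming the larger integer, which goes back to \citet{Wald1945}. The distribution of a player's number depends only on that player's strategy. Against any strategy of the opponent, one can therefore win with probability arbitrarily close to $1$ by producing a large enough number. Since payoffs sum to $1$, at every strategy profile somebody gains more than $1/3$ by deviating. Yet payoffs depend on signals alone, so they are trivially continuous in actions.
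\end{example}

Proposition \ref{counter} below confirms that this game meets all of GMP's assumptions and has no sequential equilibrium. Their theorem is thus false as stated, and some hypothesis must be added. The gap lies in their Lemma 3, which asserts that expected payoffs can be approximated, uniformly over strategy profiles, by payoffs that depend on finitely many periods. The hypothesis we add, condition (C), is a weakening of that assertion. Our theorem therefore applies to every game for which their Lemma 3 is true. We keep their definition of equilibrium, their countably many players, their infinite horizon, and their history-dependent action sets.

Like GMP, we move signal densities into payoffs, following \citet{MilgromWeber1985} and \citet{Witsenhausen1988}, and look for a fixed point among strategic measures. The proof becomes shorter in three places. First, a single semicontinuity lemma yields compactness of the strategy spaces, continuity of expected payoffs, and lower semicontinuity of the probability of reaching a strategically relevant set. The lemma is familiar from the theory of Young measures, see \citet{BerliocchiLasry1973} and \citet{Balder1988}, and we include its short proof. Second, the last of these three facts lets us dispense with full support strategies. Each player can tremble toward an average of a dense sequence of strategic measures, much as \citet{HalmosSavage1949} use countable averages to dominate a family of measures. Third, we perturb the game by inequalities: up to period $t$, a player's strategic measure must be at least $\delta^t$ times that average. These are the lower bounds that \citet{MiltersenSorensen2010} place on realization plans to compute quasi-perfect equilibria of finite games; see also \citet*{GattiGilliMarchesi2020}. They replace the geometrically weighted Minkowski sums of GMP and reduce conditional $\epsilon$-optimality to a single deviation.

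Section \ref{environment} recalls the model and states condition (C). Section \ref{stratmeas} records the two facts about strategic measures that we need. Section \ref{main} contains the definition of equilibrium, the counterexample, and the existence theorem with its proof. Section \ref{discuss} examines the hypotheses, and Section \ref{proofs} supplies the remaining proofs.

\section{The Environment}\label{environment}

Nature moves in period $0$ and draws $s_0$ from a distribution $\mu_0$ on a Polish space $S_0$. In each period $t\geq1$, one player $N(t)$ observes a \emph{signal} $s_t$ in a Polish space $S_t$ and then picks an \emph{action} $a_t$ in a Polish space $A_t$. There are countably many players besides nature, each of whom moves at least once. The \emph{history} $h_t\in H_t$ lists all signals and actions before period $t$. The \emph{private history} $h_t^p\in H_t^p$ lists only those of player $N(t)$, and a pair $(h_t^p,s_t)$ is an \emph{information set}. The space of \emph{plays} is $P=\prod_{t\geq0}S_t\times\prod_{t\geq1}A_t$.

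Measurable means Borel measurable, and $\Delta(X)$ is the space of probability measures on $X$ with the topology of weak convergence. Continuity \emph{in actions} means joint continuity in all action coordinates when the signals are held fixed; semicontinuity and hemicontinuity in actions are understood in the same way. The standing assumptions are the following.

\begin{itemize}
\item[(A1)] The actions available in period $t$ are given by a measurable correspondence $\mathcal{A}_t$ from $H_t^p\times S_t$ to $A_t$ that has nonempty compact values and is upper hemicontinuous in actions.
\item[(A2)] Given $h_t$, the signal $s_t$ has a density $g_t(h_t,\cdot)$ with respect to a fixed $\mu_t\in\Delta(S_t)$. The function $g_t$ is measurable and continuous in actions, and $0\leq g_t(h_t,s_t)\leq f_t(s_t)$ for some $\mu_t$-integrable $f_t$.\footnote{Nonnegativity everywhere is no restriction, since one can replace $g_t$ by its positive part.}
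\item[(A3)] Each player $i$ has a bounded measurable payoff function $v_i:P\to\mathbb{R}$ that is continuous in actions.
\end{itemize}

\noindent These are GMP's assumptions, except that they also require $\mathcal{A}_t$ to be lower hemicontinuous in actions. A \emph{strategy} of player $i$ consists of measurable maps $\beta_t:H_t^p\times S_t\to\Delta(A_t)$, one for each $t$ with $N(t)=i$, that give probability one to the available actions. A strategy profile determines a distribution on $P$.

Call a bounded measurable function $w:P\to\mathbb{R}$ \emph{regular} if there is a period $T$ such that, for fixed $(s_0,\ldots,s_T)$, it is jointly continuous in all remaining coordinates. The added hypothesis is:

\begin{itemize}
\item[(C)] For each player $i$ and each $\epsilon>0$, there is a regular function whose expectation is within $\epsilon$ of that of $v_i$ under every strategy profile.
\end{itemize}

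\begin{remark}
A payoff function that depends on only finitely many signals is regular by (A3). So (C) is automatic with a finite horizon, and it follows from the conclusion of GMP's Lemma 3. It also holds when payoffs are continuous on $P$. Finally, it holds for discounted payoffs and, more generally, for payoffs that are continuous at infinity in the sense of \citet{FudenbergLevine1983}: approximate $v_i$ by freezing all coordinates after a late period.
\end{remark}

\section{Strategic Measures}\label{stratmeas}

Let $X_i=\prod_{N(t)=i}S_t$ and $Y_i=\prod_{N(t)=i}A_t$. Suppose that player $i$ follows some strategy while each of their signals $s_t$ is drawn from $\mu_t$, independently of the past. The resulting distribution on $X_i\times Y_i$ is the \emph{strategic measure} induced by the strategy. We write $M_i$ for the set of strategic measures of player $i$, and give $M=\prod_iM_i$ the product topology.

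\begin{lemma}\label{compact}
Each $M_i$ is nonempty, convex, compact, and metrizable.
\end{lemma}

For $m\in M$, let $\QQ_m=\mu_0\otimes\bigotimes_im_i$, viewed as a measure on $P$. This is the distribution of play that strategies inducing $m$ would generate if every $s_t$ were drawn from $\mu_t$ regardless of the history. Let $\PP_m$ be the distribution that they generate in the actual game, with expectation $\EE_m$. Passing from the first game to the second multiplies the conditional distribution of $s_t$ by $g_t$ and changes nothing else. By induction on $T$,
\begin{equation}\label{density}
\EE_m[\phi]=\int\phi\,g_1\cdots g_T\dd\QQ_m
\end{equation}
for every measurable $\phi\geq0$ that depends only on periods up to $T$. Such functions determine a measure on $P$. Hence $\PP_m$ depends on the strategies only through $m$, and it is affine in each $m_i$.

\begin{lemma}\label{continuity}
\textup{(a)} Let $F\subseteq P$ be a measurable set that depends on finitely many periods and has an open section at every signal sequence. Then $m\mapsto\PP_m(F)$ is lower semicontinuous on $M$.

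\noindent\textup{(b)} Under \textup{(C)}, the expected payoff $m\mapsto\EE_m[v_i]$ of each player is continuous on $M$.
\end{lemma}

\section{Sequential Equilibrium}\label{main}

The following definitions are GMP's. Let $N(\tau)=i$. We identify a measurable set $F\subseteq H_\tau^p\times S_\tau$ with the corresponding event in $P$ or in $X_i\times Y_i$. It is \emph{strategically relevant} at $\tau$ if $\PP_m(F)>0$ for some $m\in M$ and, for any fixed signals, the actions that place the information set in $F$ form an open set.

A \emph{$\tau$-continuation} of $m_i$ is any $m_i'\in M_i$ that gives $h_\tau^p$ the same distribution as $m_i$ does. It then also gives $(h_\tau^p,s_\tau)$ the same distribution, so by \eqref{density} it leaves the probability of $F$ unchanged. If $\PP_m(F)>0$, then $m_i$ is \emph{$\epsilon$-optimal} at $F$ against $m_{-i}$ when
\[
\EE_m[v_i\mid F]>\EE_{(m_i',m_{-i})}[v_i\mid F]-\epsilon
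\]
for every $\tau$-continuation $m_i'$ of $m_i$. A \emph{sequential equilibrium} is the limit in $M$ of a sequence $\langle m^n\rangle$ with two properties. Every strategically relevant set has positive probability under every $m^n$. And for each $\epsilon>0$, once $n$ is large enough, every player $i$ is $\epsilon$-optimal against $m_{-i}^n$ at all sets that are strategically relevant in any period in which $i$ moves.

\begin{proposition}\label{counter}
The game in Example \ref{wald} satisfies all assumptions of GMP and has no sequential equilibrium.
\end{proposition}

\begin{proof}
Let $S_0,S_1,S_2$ be singletons. For $t\geq3$, let $\mu_t$ be uniform on $S_t=\{0,1\}$, and let $g_t$ equal $2$ if $s_t=a_{t-2}$ and $0$ otherwise. These densities are bounded and, being defined on finite sets, continuous. The action correspondences are constant. The payoff functions are bounded, measurable, and constant in actions.

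At a player's first move, the set of all information sets is strategically relevant and has probability one, and every strategic measure of the player is a continuation. If both players were $1/3$-optimal at these sets, neither could gain more than $1/3$ by deviating. We saw in Example \ref{wald} that no such profile exists.
\end{proof}

We turn to existence. For measures $p$ and $q$ on $X_i\times Y_i$, write $p\geq_tq$ if $p(E)\geq q(E)$ for every measurable $E$ that depends only on periods up to $t$. Before the player's first move, this compares total masses only. The next lemma provides the direction in which players will tremble.

\begin{lemma}\label{reference}
There is a profile $\lambda\in M$ with the following property. If $m\in M$ satisfies $m_i\geq_\tau c_i\lambda_i$ for all $i$ and some constants $c_i>0$, then $\PP_m(F)>0$ for every $F$ that is strategically relevant at $\tau$.
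\end{lemma}

\begin{proof}
By Lemma \ref{compact}, $M_i$ has a dense sequence $d_i^1,d_i^2,\ldots$ and contains $\lambda_i=\sum_k2^{-k}d_i^k$. Let $F$ be strategically relevant at $\tau$. The profiles that give $F$ positive probability form a nonempty set, which is open by Lemma \ref{continuity}(a). So this set contains a profile of the form $d=(d_i^{k_i})_i$. Now $m_i\geq_\tau c_i2^{-k_i}d_i^{k_i}$ for each $i$. Let $c>0$ be the product of the numbers $c_i2^{-k_i}$ over the finitely many players who move up to period $\tau$. Then \eqref{density} gives $\PP_m(F)\geq c\,\PP_d(F)>0$.
\end{proof}

\begin{theorem}\label{exist}
Every game that satisfies \textup{(A1)--(A3)} and \textup{(C)} has a sequential equilibrium.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$. It suffices to find a profile under which every strategically relevant set has positive probability and every player is $\epsilon$-optimal at all such sets. Indeed, $M$ is compact and metrizable, so the profiles obtained for $\epsilon=1/n$ have a convergent subsequence, and its limit is a sequential equilibrium.

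After adding constants to payoffs, we have $0\leq v_i\leq B_i$ for some numbers $B_i$. Choose $\delta_i\in(0,1)$ with $\delta_iB_i<\epsilon$, take $\lambda$ from Lemma \ref{reference}, and restrict player $i$ to
\[
L_i=\{m_i\in M_i\mid m_i\geq_t\delta_i^{\,t}\lambda_i\text{ for all }t\geq0\}.
\]
This set contains $\lambda_i$. It is convex and compact, because each constraint can be tested on nonnegative bounded continuous functions. It lies in the space of finite signed measures, which is locally convex and Hausdorff in the weak topology. Expected payoffs are affine in a player's own measure and, by Lemma \ref{continuity}(b), jointly continuous. The best-reply correspondence on $\prod_iL_i$ therefore has a closed graph and nonempty convex values. By the Kakutani--Fan--Glicksberg theorem, it has a fixed point $m$. By Lemma \ref{reference}, every strategically relevant set has positive probability under $m$.

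Now let $N(\tau)=i$, let $F$ be strategically relevant at $\tau$, and let $m_i'$ be a $\tau$-continuation of $m_i$. Write $\delta=\delta_i$. Let $r$ be the $\tau$-continuation of $m_i$ in which, from period $\tau$ on, the player follows a strategy that induces $\lambda_i$. The measures $r$ and $\lambda_i$ extend their distributions of $h_\tau^p$ by the same transition probabilities. Since $m_i\geq_{\tau-1}\delta^{\tau-1}\lambda_i$, it follows that $r\geq\delta^{\tau-1}\lambda_i$ on all measurable sets. By convexity, $q=(1-\delta)m_i'+\delta r$ is a $\tau$-continuation of $m_i$ as well, and $q\geq\delta^\tau\lambda_i$.

Consider the deviation that follows a strategy inducing $m_i$, but switches for good to a strategy inducing $q$ if $F$ occurs in period $\tau$. This is a strategy because the player remembers whether $F$ occurred. Its strategic measure is
\[
\tilde m_i(E)=m_i(E\setminus F)+q(E\cap F).
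\]
For $t<\tau$, it agrees with $m_i$ on periods up to $t$. For $t\geq\tau$ and $E$ depending only on periods up to $t$, we have
\[
\tilde m_i(E)\geq\delta^t\lambda_i(E\setminus F)+\delta^\tau\lambda_i(E\cap F)\geq\delta^t\lambda_i(E).
\]
So $\tilde m_i\in L_i$, and the deviation is not profitable. By \eqref{density}, the distribution of play that it induces equals $\PP_m$ outside $F$ and $\PP_{(q,m_{-i})}$ on $F$. Therefore,
\begin{align*}
\EE_m[v_i\mid F]\geq\EE_{(q,m_{-i})}[v_i\mid F]
&\geq(1-\delta)\,\EE_{(m_i',m_{-i})}[v_i\mid F]\\
&>\EE_{(m_i',m_{-i})}[v_i\mid F]-\epsilon.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Under (C), every sequential equilibrium is a Nash equilibrium. To see this, apply $\epsilon$-optimality to the sure event at a player's first move and pass to the limit with Lemma \ref{continuity}(b).
\end{remark}

\section{Discussion}\label{discuss}

The proof of GMP's Lemma 3 calls for a compact set of plays on which $v_i$ is continuous and which has probability close to one under all strategy profiles at once. The Scorza-Dragoni theorem provides such sets relative to one finite measure on the signals. The bounds $f_t$ supply a suitable measure for any finite number of periods, but not for the whole signal sequence. In Example \ref{wald}, every signal sequence has probability one under some pure strategy profile. The compact set would have to contain all the resulting plays, and payoffs are not continuous on them.

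When a single finite measure does bound the distributions of the whole signal sequence, our proof needs no added hypothesis. This is the case, for instance, if the distributions of signals do not depend on actions. One takes $X$ to be the space of all signal sequences in the last step of the proof of Lemma \ref{continuity} and applies that step to $v_i$ itself. More generally, (C) enters the proof of Theorem \ref{exist} only through the continuity of expected payoffs on $M$. The theorem thus holds whenever the conclusion of either Lemma 3 or Lemma 4 of GMP does.

GMP use lower hemicontinuity of the action correspondences to show that full support strategies reach every strategically relevant set. Lemma \ref{reference} makes this assumption unnecessary. If some valuable option becomes available only after one particular earlier action, the dense sequence contains strategic measures that exercise it with positive probability.

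\section{Proofs}\label{proofs}

Besides regular conditional distributions and the outer regularity of finite Borel measures, we use the following textbook facts about Polish spaces. Numbers in parentheses refer to \citet{AliprantisBorder2006}, where the fixed-point theorem used above is Corollary 17.55.

\begin{itemize}
\item A measurable correspondence with nonempty closed values has a measurable graph and a measurable selection (18.6, 18.13).
\item The projection of a Borel subset of a product is measurable for the completion of every finite Borel measure (12.24, 12.41).
\item The weak topology is metrizable (15.12). We have $p_n\to p$ if and only if $\liminf_np_n(O)\geq p(O)$ for all open $O$ (15.3). For a Polish subspace $Z'\subseteq Z$, the topology of $\Delta(Z')$ is the one inherited from $\Delta(Z)$ (15.4). A closed and tight set of probability measures is compact (15.22).
\item On a countable product, weak convergence can be tested on finite products of bounded continuous functions of single coordinates; see \citet[Proposition 3.4.6]{EthierKurtz1986}.
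\end{itemize}

Both remaining proofs rest on the next lemma. The decomposition into rectangles in its proof is also used by GMP, in their Lemma 11.

\begin{lemma}\label{lsc}
Let $X$ and $Y$ be Polish spaces, $\rho$ a finite measure on $X$, and $\phi:X\times Y\to[0,\infty)$ a measurable function that is lower semicontinuous in $y$. Then $p\mapsto\int\phi\dd p$ is lower semicontinuous on the set of $p\in\Delta(X\times Y)$ whose $X$-marginal is at most $\rho$.
\end{lemma}

\begin{proof}
Let $p_n\to p$ in this set. Suppose first that $\phi$ is the indicator of a set $F$, so that every section $F_x$ is open. Take a countable base $U_1,U_2,\ldots$ of $Y$ and let $E_k=\{x\mid U_k\subseteq F_x\}$. Then $F=\bigcup_kE_k\times U_k$. The complement of $E_k$ is the projection of $(X\times U_k)\setminus F$, so $E_k$ is measurable for the completion of $\rho$. Given $\eta>0$, choose open sets $O_k\supseteq E_k$ with $\rho(O_k\setminus E_k)<\eta2^{-k}$. The open set $O=\bigcup_kO_k\times U_k$ contains $F$, and $O\setminus F\subseteq\bigcup_k(O_k\setminus E_k)\times Y$. Hence $p_n(O\setminus F)\leq\eta$ for all $n$, and
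\[
\liminf_np_n(F)\geq\liminf_np_n(O)-\eta\geq p(O)-\eta\geq p(F)-\eta.
\]
This settles the case of indicators. In general, each set $\{\phi>c\}$ has open sections, and the claim follows from $\int\phi\dd p_n=\int_0^\infty p_n(\phi>c)\dd c$ and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compact}]
Measurable selections give a strategy, so $M_i$ is nonempty. As in \citet{Nowak1988} and GMP, we describe $M_i$ by linear constraints. A probability measure $p$ on $X_i\times Y_i$ is a strategic measure if and only if
\begin{itemize}
\item[(i)] whenever $N(t)=i$, the signal $s_t$ has distribution $\mu_t$ and is independent of $h_t^p$; and
\item[(ii)] $p(\Gamma)=1$, where $\Gamma$ is the measurable set on which $a_t\in\mathcal{A}_t(h_t^p,s_t)$ for all $t$ with $N(t)=i$.
\end{itemize}
Necessity is clear. For sufficiency, let $\beta_t$ be a regular conditional distribution of $a_t$ given $(h_t^p,s_t)$. The information sets at which $\beta_t$ does not give probability one to the available actions form a measurable set, which is null by (ii). Replace $\beta_t$ there by a measurable selection. By (i) and induction on $t$, the resulting strategy induces $p$.

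Condition (i) says that $\int\phi(h_t^p)\psi(s_t)\dd p=\int\phi(h_t^p)\dd p\int\psi\dd\mu_t$ for all bounded continuous $\phi$ and $\psi$. Both conditions are thus linear in $p$, and $M_i$ is convex.

For compactness, embed each $A_t$ as a Borel subset of the Hilbert cube, and let $\bar Y_i\supseteq Y_i$ be the product of these cubes. The measures on $X_i\times\bar Y_i$ that satisfy (i) form a closed set. This set is tight, because $\bar Y_i$ is compact and all its members have the $X_i$-marginal $\bigotimes_{N(t)=i}\mu_t$. So it is compact, and it remains to show that (ii) defines a closed subset of it.

Fix $x\in X_i$. A compact-valued upper hemicontinuous correspondence on a compact set has a compact graph. By induction, the feasible initial segments of actions of any given length therefore form a compact set. The section $\Gamma_x$ is the intersection of the closed cylinders in $\bar Y_i$ over these sets, so it is closed in $\bar Y_i$. By Lemma \ref{lsc}, the probability of the complement of $\Gamma$ is lower semicontinuous on the measures satisfying (i). The set where it vanishes is closed.
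\end{proof}

\begin{proof}[Proof of Lemma \ref{continuity}]
The map $m\mapsto\QQ_m$ is continuous, because the integral of a finite product of functions of single coordinates factors across players. Under every $\QQ_m$, the signal sequence has the distribution $\bigotimes_t\mu_t$. Let $\phi:P\to[0,1]$ be measurable, lower semicontinuous in actions, and dependent only on periods up to $T$. Then $\phi\,g_1\cdots g_T$ is nonnegative and lower semicontinuous in actions. By \eqref{density} and Lemma \ref{lsc}, $m\mapsto\EE_m[\phi]$ is lower semicontinuous. Taking for $\phi$ the indicator of $F$ proves (a). If $\phi$ is continuous, the same applies to $1-\phi$, so $m\mapsto\EE_m[\phi]$ is continuous. It follows that $m\mapsto\PP_m$ is continuous.

For (b), let $w$ be regular, with associated period $T$, and rescale it to take values in $[0,1]$. Let $X=S_0\times\cdots\times S_T$, and let $Y$ be the product of all other coordinates. By \eqref{density}, the $X$-marginal of every $\PP_m$ is at most the finite measure with density $f_1\cdots f_T$ with respect to $\mu_0\otimes\cdots\otimes\mu_T$. Lemma \ref{lsc}, applied to $w$ and to $1-w$, shows that $m\mapsto\EE_m[w]$ is continuous. By (C), $m\mapsto\EE_m[v_i]$ is a uniform limit of such maps.
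\end{proof}

\end{document}
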